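# Better algorithms and sharp approximation thresholds for δ-Tour

Claude

*Autonomous unpublished manuscript*

**Abstract.** In δ-Tour, every edge of a graph is a unit interval, and we seek a shortest closed route that passes within distance δ of every point. We improve the best known approximation ratio for every fixed δ > 0 except δ = 1/2, where the problem is graphic TSP. We also prove matching lower bounds in two regimes, assuming P ≠ NP. As δ increases to 3/2, the best possible ratio is $\frac{2-\delta}{3-2\delta}+e^{-\Theta(1/(3-2\delta))}$. For every fixed δ ≥ 3/2 it is $(1\pm\varepsilon)\ln m$, where $m$ is the number of edges.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n$ vertices and $m$ edges, each edge being a unit interval. A *walk* is a finite sequence of points, its *stops*, in which consecutive points lie on a common edge. A *tour* is a closed walk; it may turn around inside an edge. A *δ-tour* passes within distance δ of every point of every edge. We write OPT for the minimum length of a δ-tour. Throughout, δ is a fixed constant. If it is irrational, we assume exact arithmetic with it.

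### Previous results

Frei, Ghazy, Hartmann, Hörsch and Marx [1] introduced the problem. Their main theorem gives a constant-factor approximation for each δ < 3/2. For fixed δ ≥ 3/2 they obtain $O(\log n)$, with a constant depending on δ. In [2] they prove APX-hardness for 0 < δ < 3/2 and rule out $o(\log n)$ for δ ≥ 3/2.

Some of their algorithms call a TSP algorithm. The table below therefore updates their bounds with the best current ratios: about $3/2-10^{-34}$ for metric TSP [6], and $\rho=89/64$ for graphic TSP. The latter is due to Gupta, Sohrabi and Tunçel [3] and improves the 7/5 of Sebő and Vygen [4]. We know of no other improvements.

### New results

**Theorem 1.** δ-Tour has deterministic polynomial-time algorithms with the ratios in the last column.

| δ | Previous best | New |
|---|---|---|
| $(0,\,1/6]$ | $1+\frac{2\delta}{1-2\delta}$ | $1+\frac{2\delta}{3-3\delta}$ |
| $(1/6,\,1/3]$ | $\approx 3/2$ | $1+\frac{2\delta}{3-3\delta}\le \frac43$ |
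| $(1/3,\,1/2)$ | $\approx 3/2$ | $1+\frac{2\delta}{1+3\delta}<\frac75$ |
| $(1/2,\,9/14]$ | $\frac{\rho}{2-2\delta}$ | $\frac{178}{131-6\delta}\le\frac75$ |
| $(9/14,\,2/3]$ | $\frac{\rho}{2-2\delta}$ | $\frac1{2-2\delta}\le\frac32$ |
| $(2/3,\,1)$ | $\min\{\frac{\rho}{2-2\delta},4\}$ | $\frac5{6-4\delta}<\frac52$ |
| $[1,\,6/5]$ | $\frac3{3-2\delta}$ | $\frac52$ |
| $(6/5,\,3/2)$ | $\frac3{3-2\delta}$ | $\frac3{6-4\delta}$ |

Only the fourth row uses the preprint [3]. Without it, that row has ratio 7/5.

**Theorem 2.** Let $1<\delta<3/2$, $s=3-2\delta$, and
$$R_0=\frac{1+s}{2s}=\frac{2-\delta}{3-2\delta}.$$

(a) δ-Tour has a polynomial-time $(R_0+4)$-approximation. For $s\le 1/13$ it has one of ratio $R_0+\frac{29}{s}e^{-1/(2s)}$.

(b) There is $\eta(s)>0$ such that approximation within $R_0+\eta(s)$ is NP-hard. For $s\le1/2$ one can take $\eta(s)=e^{-O(1/s)}$.

Thus the ratio must blow up near 3/2, and even the exponentially small term is necessary. At δ = 1.49, for example, the previous ratio was 150. The true threshold lies between $25.5$ and $25.5+10^{-7}$.

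**Theorem 3.** Fix δ ≥ 3/2 and ε > 0. On graphs with $m\ge3$ edges, δ-Tour has a polynomial-time $(1+\varepsilon)\ln m$-approximation. It has no polynomial-time $(1-\varepsilon)\ln m$-approximation unless P = NP.

We do not improve the case δ = 1/2, nor the $O(\log^3 n)$ bound of [1] when δ is part of the input.

## 2. Preliminaries

Assume $n\ge3$. A *leaf* is a vertex of degree one in $G$. A vertex set *dominates* its members and their neighbors. A *peek of depth λ toward $v$* starts at a neighbor of $v$, moves a distance λ along the edge toward $v$, and returns. It costs $2\lambda$.

Let $d_T$ denote distance to a tour $T$. Every point of an edge $uv$ is within $(1+d_T(u)+d_T(v))/2$ of $T$. This bound is attained if $T$ avoids the interior of $uv$. Hence
$$d_T(u)+d_T(v)\le 2\delta-1 \tag{1}$$
is sufficient for covering $uv$, and necessary if $T$ avoids its interior.

Let $P_\delta$ be the set of points whose distance from an end of their edge is the fractional part of $0$, $\delta$, $\delta+\frac12$ or $2\delta$.

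**Lemma 4** ([1, Sections 4.2 and 4.4]). There is a shortest δ-tour $T^*$ with all stops in $P_\delta$. Either it has at most two distinct stops, or it consists of a closed walk $C$ along whole edges (possibly a single vertex) together with peeks of depth less than 1. In the second case, $C$ uses each edge at most twice, each unused edge carries at most one peek, and used edges carry none. Moreover:

- If δ < 1/2, then $C$ visits exactly the non-leaves. Each leaf receives a peek of depth $1-\delta$, and each other unused edge carries a peek of depth $1-2\delta$.
- If $1\le\delta<3/2$, then every peek has depth at most $2-\delta$.

Distinct points of $P_\delta$ are separated by a positive constant. So there are only polynomially many walks of any bounded length with stops in $P_\delta$. Feasibility can be tested in polynomial time [1], and thus instances with bounded OPT can be solved exactly. This has two consequences:

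- A guarantee $R\cdot\mathrm{OPT}+O(1)$ yields ratio $R+\varepsilon$.
- Our algorithms may assume the second case of Lemma 4.

Let $S$ be the vertex set of $C$, let $W$ be its length, and write $d=d_{T^*}$. For $v\notin S$, let $q_v$ be the total depth of the peeks toward $v$. Then
$$\mathrm{OPT}\ge W+2\sum_{v\notin S}q_v,\qquad W\ge|S|-1,\qquad d(v)\ge1-q_v. \tag{2}$$

**Lemma 5.** Let $1/2<\delta<3/2$ and $s=3-2\delta$.

(a) Adjacent vertices $u,v\notin S$ satisfy $q_u+q_v\ge s$.

(b) Let δ < 1 and $t=2-2\delta$. Then $S$ dominates $V$ and contains no leaf. Each leaf has $q_v\ge t/2$, and every other $v\notin S$ has $q_v\ge t$.

(c) Let δ ≥ 1 and $b=(1+s)/2=2-\delta$. Call $v$ *deep* if $v\notin S$ and $q_v\ge b$. If $S$ does not dominate $v$, then all neighbors of $v$ are deep. In particular, $\operatorname{dist}(v,S)\le2$ for every vertex $v$.

*Proof.* Part (a) follows from (1) and (2).

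(b) Since $d(v)\le\delta<1$, each $v\notin S$ receives a peek of depth at least $1-\delta=t/2$. A visit to a leaf could be shortened to a peek of that depth, so $S$ contains no leaf.

Let $v\notin S$ be a non-leaf. If it has a neighbor outside $S$, then (1) gives $d(v)\le1-t$, so $q_v\ge t$. Otherwise, let $\lambda_1$ be the largest depth of a peek toward $v$, and let $\lambda_2\ge0$ be the depth on another edge at $v$. The path through $v$ between the two turning points has length $2-\lambda_1-\lambda_2$. Its midpoint is at half that distance from $T^*$. Hence $q_v\ge\lambda_1+\lambda_2\ge t$.

(c) The tour avoids all edges at $v$. Peeks have depth at most $b$, so $d(v)\ge2-b$. By (1), each neighbor $u$ of $v$ has $d(u)\le(2-s)-(2-b)=1-b$. Thus $q_u\ge b$. ∎

For a vertex set $O$ of even size, an *$O$-join* is an edge set whose odd-degree vertices are exactly $O$. A minimum-weight $O$-join can be found in polynomial time, also with negative weights [7].

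## 3. The range δ ≤ 2/3

Let $H$ be $G$ with its leaves deleted. A *spanning tour* of $H$ is a connected spanning multigraph $F$ with even degrees that uses each edge of $H$ at most twice. Let $u(F)$ be the number of unused edges, and put
$$\operatorname{cost}_\mu(F)=|F|+\mu\,u(F).$$

For δ < 1/2, set $\mu=2-4\delta$. Adding the peeks described in Lemma 4 turns any spanning tour into a δ-tour. Its length is $\operatorname{cost}_\mu(F)$ plus $2-2\delta$ per leaf, and $T^*$ arises in this way. So it suffices to approximate $Z=\min_F\operatorname{cost}_\mu(F)$.

This problem decomposes over the blocks of $H$, and bridges must be doubled. In Sections 3.1 and 3.2 we therefore assume that $H$ is 2-connected. Write
$$N=|V(H)|-1,\qquad m'=|E(H)|,\qquad k=m'-N,\qquad L=\min_F|F|.$$
Note that $L\ge N$ and $u(F)\le k$.

An *odd join* is a set $J\subseteq E(H)$ whose complement has even degrees. We use the following consequence of the Edmonds–Johnson description of the join polytope [7], as do [4, 5].

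> **(EJ)** Every 2-edge-connected graph has a distribution on odd joins in which each edge has probability 1/3.

### 3.1 The case 0 < δ ≤ 1/3

Put $\omega=4\delta=2-\mu$. Given an odd join $J$, delete $u$ of its edges while keeping $H$ connected, and double its other edges. The result is a spanning tour of cost
$$m'+|J|-\omega u.$$
Every spanning tour has this form. (For ω = 2 this is the formulation of graphic TSP used in [3].) Let $J^*,u^*$ describe an optimal one.

Call edges $e,f$ equivalent if $e=f$ or $\{e,f\}$ is an edge cut. This is an equivalence relation, because cuts are closed under symmetric difference. An even-degree subgraph meets every cut evenly, so each odd join $J$ is a union of classes. Let $c(J)$ be their number. Two edges of one class cannot both be deleted, so $u^*\le c(J^*)$.

*At least $c(J)/3$ edges of $J$ can be deleted.* To see this, choose one edge from each class in $J$ and contract all other edges of $H$. Every cut of the resulting multigraph has at least three edges. So it has either one vertex or at most $2c(J)/3$ vertices. Delete the edges outside one of its spanning trees.

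We compute two spanning tours.

1. Minimize $|J|-\frac\omega3c(J)$ over odd joins. This is a linear objective: an edge in a class of size $j$ has weight $1-\omega/(3j)$. Deleting edges as above gives cost
$$Z_1\le m'+|J^*|-\tfrac\omega3c(J^*)\le Z+\tfrac{2\omega}3u^*.$$

2. Fix a spanning tree. Give tree edges weight 1 and the other edges weight $1-\omega$. Take a minimum-weight odd join, delete its non-tree edges, and double its tree edges. By (EJ), $k\ge u^*$ and $Z\ge m'+(1-\omega)u^*$, the cost is
$$Z_2\le\tfrac43m'-\tfrac\omega3k\le\tfrac43Z-(\tfrac43-\omega)u^*.$$

Average these bounds with the nonnegative weights $\frac43-\omega$ and $\frac{2\omega}3$. The terms in $u^*$ cancel, leaving
$$\frac{\min(Z_1,Z_2)}Z\le1+\frac{2\omega}{3(4-\omega)}=1+\frac{2\delta}{3-3\delta}.$$

### 3.2 The case 1/3 < δ < 1/2

A *removable pairing* [5] is an edge set $R$ with some disjoint pairs of its edges, subject to two conditions. Each pair consists of two edges at a vertex of degree at least three, with different vertices for different pairs. Deleting any subset of $R$ that contains at most one edge of each pair leaves the graph connected.

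We use the following ingredients of the 7/5-approximation.

**Lemma 6** (Sebő and Vygen [4, Section 5]). For 2-connected $H$, one can compute in polynomial time:

- a 2-edge-connected spanning subgraph with blocks $H_i$, where $H_i$ has $N_i+1$ vertices and $N_i+k_i$ edges;
- integers $0\le\pi_i\le k_i$ and removable pairings $R_i$ of $H_i$ with $|R_i|=2k_i-\pi_i$;
- a spanning tour with at most $\frac32L-\pi$ edges, where $\pi=\sum_i\pi_i$.

In [4], the subgraph is the union of the nontrivial ears of an optimized nice ear-decomposition, and $\pi_i$ counts the pendant ears of $H_i$. The tour is their earmuff construction applied in each block; their lower bound on $L$ is additive over these blocks.

Let $0\le\mu\le2/3$. The tour in Lemma 6 has cost at most
$$Z_3=\tfrac32L-\pi+\mu k.$$

For a second tour, we use a weighted form of the Mömke–Svensson argument [5]. In $H_i$, give weight $\mu-1$ to the edges of $R_i$ and weight 1 to the others. For each pair at a vertex $v$, move its two edges to a new vertex $v'$, and add an edge $vv'$ of weight 0. The new graph is 2-edge-connected, since $H_i$ has no cut vertex.

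An odd join has one or three edges at $v'$. Under (EJ) the expected number is one, so every join in that distribution has exactly one. We can find a cheapest join with this property by adding a large weight for each incidence with a new vertex. This yields an odd join $J$ of $H_i$ with at most one edge per pair and at most one third of the total weight.

Delete $J\cap R_i$ and double $J\setminus R_i$. The cost inside $H_i$ is at most
$$\tfrac43(N_i+k_i)-\tfrac{2-\mu}3(2k_i-\pi_i)\le\tfrac43N_i+\mu k_i+\tfrac23(1-\mu)\pi_i,$$
where we used $\pi_i\le k_i$. The $k-\sum_i k_i$ edges outside the subgraph cost μ each. So the total cost is at most
$$Z_4=\tfrac43N+\mu k+\tfrac23(1-\mu)\pi.$$

Since $u(F)\ge m'-|F|$, we have $Z\ge(1-\mu)L+\mu N+\mu k$. Therefore
$$\begin{aligned}
(4-6\mu)Z_3+(6+3\mu)Z_4
&=(8+4\mu)N+(6-9\mu)L+(10-3\mu)\mu k+(4-2\mu)\mu\pi\\
&\le(14-5\mu)\big((1-\mu)L+\mu N+\mu k\big)\\
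&\le(14-5\mu)Z.
\end{aligned}$$
The first inequality uses $\pi\le k$, $N\le L$ and $8+4\mu\ge\mu(14-5\mu)$. The better of the two tours has ratio at most
$$\frac{14-5\mu}{10-3\mu}=1+\frac{2\delta}{1+3\delta}.$$

### 3.3 The case 1/2 < δ ≤ 2/3

At μ = 0, the bound $(2Z_3+3Z_4)/5$ gives a spanning tour with at most $\frac45N+\frac35L$ edges. This holds for every connected $H$, because it holds for a single edge and $N$ and $L$ are additive over blocks.

Let $t=2-2\delta$. A spanning tour of $H$, with a peek of depth $t/2$ toward each leaf, is a δ-tour. Put $x=|V(H)\setminus S|$. By (2) and Lemma 5(b),
$$\mathrm{OPT}\ge W+2tx+t\cdot\#\text{leaves},\qquad N\le W+x,\qquad L\le W+2x.$$
Our spanning tour thus has length at most $\frac75W+2x$. This gives ratio $\max\{7/5,1/t\}$, which proves the fifth row of Theorem 1.

For $t\ge5/7$, also run the graphic TSP algorithm of [3]. Its tour has length at most $\rho(W+2x)$. We have
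$$(\tfrac75t-1)\cdot\rho(W+2x)+\rho(1-t)\cdot(\tfrac75W+2x)=\tfrac25\rho\,(W+2tx).$$
So the better tour has ratio at most
$$\frac{2\rho/5}{\frac75t-1+\rho(1-t)}=\frac{178}{131-6\delta}.$$

## 4. The range 2/3 ≤ δ < 3/2

Let $s=3-2\delta$, and put
$$R=\begin{cases}5/(2s)&\text{if }\delta<1,\\ \max\{5/2,\ 3/(2s)\}&\text{if }\delta\ge1.\end{cases}$$
We give an $R$-approximation. It combines Savage's pruned depth-first search tree [9] with Christofides–Serdyukov parity correction [8]. The gain comes from bounding the tree and the correction together.

### The algorithm

Do the following for every root $r$, and return the best result.

1. Compute a depth-first search tree $B$ from $r$. Let Λ be its set of childless vertices, called *tips*. The set Λ is independent in $G$. Let $B_0=B-\Lambda$.
2. Give each tip $v$ a price $p_v$. If δ ≥ 1, put $p_v=0$. If δ < 1, let $t=2-2\delta$, and put $p_v=t$ for leaves of $G$ and $p_v=2t$ otherwise.
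3. Give the parent edge of each tip $v$ weight $1-p_v$, and every other edge of $G$ weight 1. For these weights $w$, find a minimum-weight join $J$ with the same odd-degree vertices as $B_0$.
4. Take an Euler tour of $B_0+J$. For every tip $v$ whose parent edge is not in $J$, add a peek of depth $p_v/2$ toward $v$.

The Euler tour exists because every edge has an end in $B_0$. The output covers all edges by (1), except that for δ < 1 the edges at leaves are covered directly by their peeks. Its length is
$$|E(B_0)|+w(J)+\sum_{v\in\Lambda}p_v.$$

### Bounding the length

Consider a root $r\in S$. Let $B_1=B-(\Lambda\setminus S)$, and let $O$ be its set of odd-degree vertices.

There is an $O$-join $J_1$ with $|J_1|\le W/2+\sum_{v\in O}\operatorname{dist}(v,S)$. Indeed, join each $v\in O$ to $C$ by a shortest path. The endpoints cut $C$ into an even number of arcs. Add the shorter of the two alternating sets of arcs, and reduce modulo 2.

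Let $E_1=E(B_1)\setminus E(B_0)$. Then $J_1\triangle E_1$ is a candidate for $J$. Since $|w(e)|\le1$ for every edge, its weight is at most $|J_1|+w(E_1)$. So the output has length at most
$$|E(B_1)|+\sum_{v\in\Lambda\setminus S}p_v+\frac W2+\sum_{v\in O}\operatorname{dist}(v,S). \tag{3}$$

Assign a charge and a budget to each vertex $v\ne r$:

| Vertex | Charge | Budget |
|---|---|---|
| $v\in S$ | $3/2$ | $R$ |
| $v\in\Lambda\setminus S$ | $p_v$ | $2Rq_v$ |
| $v\notin S\cup\Lambda$ | $1+\mathbf 1[v\in O]\operatorname{dist}(v,S)$ | $2Rq_v$ |

Expression (3) equals the total charge plus $\frac12(W-|S|+1)$. By (2), $R\cdot\mathrm{OPT}$ is at least the total budget plus $R(W-|S|+1)$. It remains to show that the budgets pay for the charges.

**Claim.** There are $h\in[0,1]$ with $h\le R-\frac32$, and $z:V\to[0,1]$ with $z=1$ on $S$ and $z_u+z_v\ge1$ on every edge, such that
$$2Rq_v\ge p_v+2hz_v\qquad(v\in\Lambda\setminus S), \tag{4}$$
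$$2Rq_v\ge2-2h+3hz_v\qquad(v\notin S\cup\Lambda). \tag{5}$$
For δ ≥ 1, these inequalities have slack at least 1 at deep vertices.

*Proof.* Suppose δ < 1, so that $s=1+t$. Take $h=R-\frac32$. Put $z_v=0$ at leaves and $z_v=\min\{1,(q_v-t)/(1-t)\}$ at the other vertices outside $S$. Lemma 5(a,b) gives $z\ge0$ and the edge inequalities. Leaves satisfy (4) because $2q_v\ge t$. The other vertices outside $S$ satisfy
$$2Rq_v\ge2Rt+2R(1-t)z_v=(2-2h)+(1+4h)z_v.$$
This gives (5). It also gives (4), since $2Rt\ge2t$.

Suppose δ ≥ 1. Take $h=1$ and $z_v=\min\{1,q_v/s\}$ outside $S$. Lemma 5(a) gives the edge inequalities, and $2Rq_v\ge3z_v$ gives (4) and (5). A deep vertex has budget at least $R(1+s)$. This is at least 4: use $R\ge5/2$ when $s\ge3/5$, and $R\ge3/(2s)$ when $s\le 3/5$. ∎

Now redistribute the budgets along $B$. Each non-root vertex $v$ of $B_1$ sends $hz_v$ to its parent. Each $v\in\Lambda\setminus S$ sends $2hz_v$ to its parent. If $v\notin\Lambda$ is not dominated by $S$, it takes one further unit from one of its children. That child is deep by Lemma 5(c), so this uses only its slack.

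Vertices of $S$ can pay because $R\ge\frac32+h$. Vertices of $\Lambda\setminus S$ can pay by (4). Now let $v\notin S\cup\Lambda$. Each of its children has $z$-value at least $1-z_v$. There are two cases.

- Suppose $v$ has exactly one child in $B_1$. Then $v\notin O$, so its charge is 1. By (5), it retains at least
$$2-2h+3hz_v+h(1-z_v)-hz_v=2-h+hz_v\ge1.$$

- Otherwise $v$ has at least two children in $B_1$, or a child in $\Lambda\setminus S$. It retains at least
$$2-2h+3hz_v+2h(1-z_v)-hz_v=2.$$
Its charge is at most 2 if it is dominated. If not, its charge is at most 3 and it has received the further unit.

This proves ratio $R$ and completes the proof of Theorem 1. ∎

**Remark.** At δ = 1, the output is an ordinary closed walk whose vertices form a vertex cover, and every such walk is a 1-tour. So we also get a 5/2-approximation for unweighted Tour Cover. The best previous ratio we know of is 3 [10].

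## 5. The algorithm near 3/2

The next lemma is also used in Section 7.

**Lemma 7.** Given walks $Q_1,\dots,Q_j$ with endpoint set $X$, one can compute in polynomial time a tour containing all of them. For every tour $T$, its length is at most
$$\sum_i\operatorname{len}(Q_i)+\tfrac32\operatorname{len}(T)+3\sum_{x\in X}d_T(x).$$

*Proof.* Some tour through $X$ has length at most $K=\operatorname{len}(T)+2\sum_xd_T(x)$. In the metric on $X$, take a minimum spanning tree, of length at most $K$. Add the walks $Q_i$ as edges. Then add a minimum perfect matching on the odd-degree vertices, of length at most $K/2$. Take an Euler tour. ∎

**Proposition 8.** Let $1<\delta<3/2$ and $s=3-2\delta$. Fix λ ≥ 0 and ε > 0, and put $c=1+s+6e^{-\lambda}$. Then δ-Tour has a polynomial-time approximation of ratio
$$\max\Big\{\lambda+\tfrac32+c,\ \frac{6+c}{1+s},\ \frac c{2s}\Big\}+\varepsilon. \tag{6}$$

*Proof.* Compute a minimum fractional vertex cover $z$ with values in $\{0,\frac12,1\}$ [11]. Let $\tau=\sum_vz_v$ and $U=\{v:z_v>0\}$, so that $|U|\le2\tau$.

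*Completing a walk.* Suppose the vertices of a closed walk dominate $U$. Toward each unvisited $v\in U$, add a peek of depth $(1+s)/2$ if $z_v=1$, and of depth $s/2$ if $z_v=\frac12$. This costs at most $(1+s)\tau$.

The result is a δ-tour, by (1). If an edge has an end with $z=1$, the distances of its ends sum to at most $1+2\cdot\frac{1-s}2=2-s$. Otherwise both ends have $z=\frac12$, and the sum is at most $2(1-\frac s2)=2-s$.

*Finding the walk.* Fix a large integer ℓ. Repeatedly choose a walk along whole edges, with at most ℓ vertices, that dominates the most new vertices of $U$. Stop when $U$ is dominated.

For each prefix of this sequence, including the empty one, add the still undominated vertices of $U$ as one-point walks. Apply Lemma 7 and complete the result as above. Return the best tour found.

*Analysis.* Let $g$ be the number of deep vertices, and let $Q$ be the sum of $q_v$ over the other vertices outside $S$. By Lemma 5(a), assigning 1 to $S$ and the deep vertices, and $q_v/s$ to the rest, is a fractional vertex cover. With (2), we get
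$$\mathrm{OPT}\ge W+(1+s)g+2Q,\qquad \tau\le W+1+g+Q/s. \tag{7}$$

Let $I$ be the set of vertices of $U$ not dominated by $S$. By Lemma 5(c), $I$ is independent and all its neighbors are deep. Lowering $z$ by $\frac12$ on $I$ and raising it by $\frac12$ on the neighbors of $I$ keeps it feasible. Optimality of $z$ therefore gives $|I|\le g$.

The vertices of $C$ are covered by $\kappa=\lceil(W+1)/\ell\rceil$ admissible walks, which together dominate $U\setminus I$. So whenever $x>g$ vertices of $U$ remain undominated, the next greedy step dominates at least $(x-g)/\kappa$ of them. Hence, for some $j\le\lceil\lambda\kappa\rceil$, at most $g+2\tau e^{-\lambda}$ vertices remain after $j$ steps.

Every vertex is within distance 2 of $C$, and every vertex of $U\setminus I$ is within distance 1. So for this prefix, the distances from the endpoints to $C$ sum to at most $4j+2g+2\tau e^{-\lambda}$. By Lemma 7 with $T=C$, and then by (7), the output has length at most
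$$\begin{aligned}
&(\ell+12)j+\tfrac32W+6g+c\tau\\
&\qquad\le\big((1+\tfrac{12}\ell)\lambda+\tfrac32+c\big)W+(6+c)g+\tfrac csQ+O(1).
\end{aligned}$$
Compare this term by term with the bound on OPT in (7). Taking ℓ large, and removing the additive constant as in Section 2, gives (6). ∎

**Proof of Theorem 2(a).** For $s\le1/13$, take $\lambda=\frac1{2s}-\frac94$. Then $c<5/4$, so the first term of (6) is below $R_0$. The second term is at most the third, because $12s\le1-s^2\le c(1-s)$. The third equals
$$R_0+\frac{3e^{9/4}}s\,e^{-1/(2s)},$$
and $3e^{9/4}<29$. The stated ratio follows, and it is below $R_0+1$.

For $1/13<s<1/4$, take λ = 3, so that $c<1.3+s$. Here $R_0>2.5$. The first term is below 6.05, and the third is below $R_0+2$. The second is below 6.4 if $s\ge1/6$. If $s<1/6$, it is below 7.3 while $R_0>3.5$. So all three terms are below $R_0+4$.

For $s\ge1/4$, Section 4 gives ratio at most $R_0+3.5$. ∎

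## 6. The matching lower bound

We prove Theorem 2(b) from two known gap reductions from SAT.

**(H1)** (Dinur, Guruswami, Khot and Regev [12].) For every γ > 0, the following cases are NP-hard to distinguish for a hypergraph $(X,\mathcal E)$: some vertex cover has size at most $\gamma|X|$; or every vertex cover has size at least $(1-\gamma)|X|$. This is their gap for large uniformity, with weights removed by duplicating vertices.

**(H2)** (Trevisan [13], in weakened form.) Let Δ be sufficiently large and $\Gamma=\frac12\ln\Delta$. Given $k$ and a family $\mathcal F$ of sets of size at most Δ covering $Y$, the following cases are NP-hard to distinguish: $k$ sets cover $Y$; or every cover needs at least $\Gamma k$ sets.

In (H2) we may assume $|Y|/\Delta\le k\le|Y|$. Choose Δ so that $(1-s)\Gamma\ge2R_0+2$, and set
$$K=\Big\lceil\frac4{1-s}\Big\rceil,\qquad \alpha_0=\frac1{\Delta(K+1)},\qquad \gamma=\frac{\alpha_0}{2+4R_0}.$$
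Apply both reductions to the same formula. By taking disjoint copies and scaling $k$, arrange that $|X|=K|Y|$ and $M:=|X|+|Y|\ge1/\gamma$.

**Construction.** The graph has a root $r$ and a vertex for each member of $X$, $Y$, $\mathcal F$, $\mathcal E$ and $\mathcal E\times Y$. Its edges are as follows.

- The root is adjacent to all of $X\cup\mathcal F$.
- Each $F\in\mathcal F$ and each $e\in\mathcal E$ is adjacent to its elements.
- Each $(e,y)$ is adjacent to $y$ and to the elements of $e$.

Finally, attach a path $rr'r''$ to the root.

**Satisfiable case.** Starting from $r$, visit $r'$, a small vertex cover of $\mathcal E$, and $k$ sets covering $Y$, each by a trip of length 2. The visited vertices dominate the graph. Add a peek of depth $s$ toward each unvisited vertex of $X\cup Y$.

Every edge now has one end within $1-s$ of the tour and the other within 1, so (1) holds. Hence
$$\mathrm{OPT}\le2sM+2k+4\gamma M. \tag{8}$$

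**Unsatisfiable case.** We show that
$$\mathrm{OPT}\ge(1+s)(1-\gamma)M+(1-s)\Gamma k. \tag{9}$$

To cover both $r''$ and $Y$, the tour must visit $r$ and cannot lie in a single edge. So Lemma 5 applies, with $r\in S$. The sets $A=X\cup Y$ and $A'=\mathcal F\cup\mathcal E\cup(\mathcal E\times Y)$ are independent and do not contain $r$. Therefore
$$W\ge2|S\cap A|,\qquad W\ge2|S\cap A'|.$$

Suppose first that $S$ meets every hyperedge. Then $W\ge2(1-\gamma)K|Y|$. This implies (9), because $\Gamma k\le|Y|$ and
$$(1-\gamma)\big(2K-(1+s)(K+1)\big)\ge\tfrac12(4-2)=1.$$

Now suppose that some hyperedge $e_0$ misses $S$. For each $y\in Y\setminus S$, the vertex $(e_0,y)$ is not dominated, so $y$ is deep by Lemma 5(c). Thus every $y\in Y$ is visited or deep. In either case it has a neighbor in $S\cap A'$. The neighbors in $Y$ of any vertex of $A'$ lie within one set of $\mathcal F$. It follows that $|S\cap A'|\ge\Gamma k$, and so $W\ge2\Gamma k$.

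Likewise, if a hyperedge $e$ misses $S$, then the vertex $e$ is not dominated, so all elements of $e$ are deep. The visited or deep vertices of $X$ therefore form a vertex cover of $\mathcal E$.

Altogether, at least $(1-\gamma)M$ vertices of $A$ are visited or deep, and at most $W/2$ are visited. Each deep vertex costs at least $1+s$ in (2), so
$$\mathrm{OPT}\ge W+(1+s)\big((1-\gamma)M-W/2\big)=(1+s)(1-\gamma)M+(1-s)W/2.$$
This proves (9).

**The gap.** Put $\alpha=k/M\in[\alpha_0,1]$. The right side of (9), divided by $M$, is at least
$$R_0(2s+2\alpha+4\gamma)+2\alpha-\gamma(2+4R_0)\ge R_0(2s+2\alpha+4\gamma)+\alpha_0.$$
Since $2s+2\alpha+4\gamma\le5$, the ratio of (9) to (8) is at least $R_0+\alpha_0/5$. We may take $\eta(s)=\alpha_0/6$.

For $s\le1/2$, we have $K\le8$ and can choose $\Delta=e^{O(1/s)}$. This completes the proof of Theorem 2. ∎

## 7. The range δ ≥ 3/2: proof of Theorem 3

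### Algorithm

A tour is a δ-tour exactly when its stops δ-cover the graph. Indeed, every point on the tour is within 1/2 of a stop, and for a point off the tour, some nearest tour point is a stop.

Cut each edge at all positions congruent modulo 1 to $\pm\delta\pm a$, where $a\in\{0,\delta,\delta+\frac12,2\delta\}$. The distance from a point of $P_\delta$ never equals δ in the interior of a piece. So a subset of $P_\delta$ δ-covers the graph exactly when it δ-covers the $O(m)$ midpoints of the pieces.

Fix a large integer ℓ, and form a Set Cover instance on these midpoints. Each walk of length at most $\ell+1$ with stops in $P_\delta$ gives one set, consisting of the midpoints within δ of its stops. There are polynomially many such walks, and $T^*$ splits into at most $\mathrm{OPT}/\ell+1$ of them. The greedy algorithm [14] therefore finds a cover by
$$j\le(\ln m+O(1))(\mathrm{OPT}/\ell+1)$$
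walks.

Every endpoint of these walks is within δ of $T^*$. By Lemma 7, we can join them into a δ-tour of length at most
$$j(\ell+1+6\delta)+\tfrac32\mathrm{OPT}.$$
If $\mathrm{OPT}\ge\ell^2$, the ratio is at most
$$\Big(1+\frac1\ell\Big)\Big(1+\frac{1+6\delta}\ell\Big)(\ln m+O(1))+\frac32.$$
This is at most $(1+\varepsilon)\ln m$ when ℓ and $m$ are large. Instances with bounded OPT or bounded $m$ are solved exactly.

### Hardness

By Dinur and Steurer, using Moshkovitz's reduction [15], Set Cover is NP-hard to approximate within $(1-\varepsilon)\ln\sigma$ for every ε > 0, where σ is the size of the instance $(Y,\mathcal F)$. In that reduction the number of sets is at most an arbitrarily small power of $|Y|$, so we may take $\sigma=\sum_{F\in\mathcal F}|F|$.

Create a root $r$ adjacent to two copies $F',F''$ of each set $F$. Join each element $y$ to both copies of every set containing it. Attach a path with $\lfloor\delta\rfloor-1$ edges to each element, and a path with $\lfloor\delta\rfloor+1$ edges to $r$. The graph has $m=O(\sigma)$ edges. Put
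$$\theta=\begin{cases}4-2\delta&\text{if }\delta<2,\\ \lfloor\delta\rfloor+1-\delta&\text{if }\delta\ge2,\end{cases}$$
so that $0<\theta\le1$.

*A cover with $k$ sets gives a δ-tour of length $2\theta k+2$.* From $r$, move a distance θ toward $F'$ and back for each chosen set $F$. Also visit the neighbor of $r$ on its attached path.

Every element is within $2-\theta$ of this tour, and all attached paths are covered. The distances of the ends of a set–element edge sum to at most $3-\theta\le2\delta-1$. So these edges, like those at $r$, are covered by (1).

*A δ-tour $T$ gives a cover with at most $\operatorname{len}(T)/(2\theta)$ sets.* The far end of every attached path is more than δ from $r$. So $T$ enters the path at $r$ but is not confined to it, and hence visits $r$.

For a set copy $v$, put $a_v=1-d_T(v)\in[0,1]$. The tour spends length at least $2a_v$ on the edges at $v$, and these edge sets are disjoint. Select all sets $F$ with $a_{F'}+a_{F''}\ge\theta$. There are at most $\operatorname{len}(T)/(2\theta)$ of them.

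To see that they cover $Y$, fix an element $y$. If $T$ visits a neighboring set copy, that set is selected. Otherwise $T$ avoids all edges at $y$. Let $F'$, say, maximize $a_v$ among the neighboring set copies, so that $d_T(y)=2-a_{F'}$.

- If δ ≥ 2, covering the end of the path at $y$ forces $a_{F'}\ge\theta$.
- If δ < 2, condition (1) for the edge $yF''$ forces $a_{F'}+a_{F''}\ge\theta$.

In both cases $F$ is selected.

Let $k$ be the optimum cover size. A $(1-\varepsilon)\ln m$-approximation for δ-Tour would give a cover of size at most
$$(1-\varepsilon)(\ln\sigma+O(1))(k+1/\theta).$$
This is at most $(1-\varepsilon/2)k\ln\sigma$ once $k$, and hence σ, is large. Instances with bounded $k$ can be solved exactly. So such an approximation implies P = NP. ∎
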